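# Rigorous lifetimes of non-Gaussian states in a long-range Hamiltonian system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the lifetime of quasi-stationary states of $N$ classical spins with infinite-range interaction, under the exact Hamiltonian dynamics. Every smooth, positive, linearly stable homogeneous velocity distribution stays frozen for a time of order $N^{2/3}$. Weakly non-Gaussian distributions survive up to $N^{13/12}$, beyond the collisional time $N$. With no stability assumption, water bags at energy density $0.69$ and initial magnetization up to $0.87$ avoid Boltzmann-Gibbs equilibrium for a time of order $N^{1/4}$.

---

Systems with long-range forces can stay away from Boltzmann-Gibbs (BG) equilibrium for times that grow with their size. This happens in stellar systems, plasmas and two-dimensional fluids [1,2], and it is seen most cleanly in the Hamiltonian Mean Field (HMF) model [3]. There Latora, Rapisarda and Tsallis [4] observed numerically a quasi-stationary state (QSS) with non-Gaussian velocities and a lifetime proportional to $N$. Such states were later identified with stable stationary solutions of the Vlasov equation [5]. For homogeneous ones the Lenard-Balescu collision term, which would act at times of order $N$, vanishes [6], and a formal expansion to the next order predicts a lifetime $N^2$ [7]. Much less has been proved. The Vlasov approximation holds up to times of order $\log N$ [8], which is optimal for unstable states [9]. For a class of stable states Caglioti and Rousset reached $N^{1/8}$ [10]. Near the Maxwellian, the collision term has been derived at times $N^r$ with $r<1/18$ [11].

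In this paper we show that, for independently drawn spins, smooth stable homogeneous states of the HMF model last at least $N^{2/3}/\varepsilon$, where $\varepsilon$ measures the distance from a Gaussian. For small $\varepsilon$ this exceeds $N$. To our knowledge it is the first proof that velocities fail to relax on the collisional time scale. We also obtain a power-law bound for initial conditions that are neither stationary nor stable. The Hamiltonian is

$$H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac1{2N}\sum_{j,l=1}^N[1-\cos(\theta_j-\theta_l)].\tag{1}$$

We write $\langle g\rangle_t=N^{-1}\sum_j g(\theta_j(t),p_j(t))$. With the complex magnetization $M(t)=\langle e^{i\theta}\rangle_t$, the equations of motion are $\dot\theta_j=p_j$ and $\dot p_j=\mathrm{Im}(Me^{-i\theta_j})$. The BG state is magnetized when $U=H/N<3/4$. At $U=0.69$ it has temperature $T\simeq0.476$ and $|M|\simeq0.307$ [4].

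We first draw the spins independently, with uniform angles and velocity density $f=e^{-\phi}$. Let $\chi(t)=\int e^{itp}f\,dp$ and $Q(t)=t\chi(t)/2$. For a function $g(p)=\int e^{iap}\,\hat g(da)$, with $\hat g$ a complex measure, put

$$|g|_r=\int w_a^r\,|\hat g|(da),\qquad w_a=1+|a|.$$

These norms are finite if, for example, $g$ is a constant plus a function that is square integrable together with all its derivatives. We assume:

(H1) $\int p^2f$, $\int|f'|$, $\int|f'''|$ and $|\phi''|_{12}$ are finite.

(H2) $\int_0^\infty Q(t)e^{-zt}dt\ne1$ whenever $\mathrm{Re}\,z\ge0$.

By (H1), $f$ is bounded, and $Q$ is bounded and integrable. Condition (H2) is Penrose's criterion of linear stability [12]. By the Paley-Wiener theorem [13], it implies that

$$R(t)=Q(t)+\int_0^tQ(t-s)R(s)\,ds\tag{2}$$

has a solution $R\in L^1(0,\infty)$, which is then bounded. Setting $R(-t)=-\overline{R(t)}$ extends (2) to $t<0$. Finally, let $\varepsilon=\inf_{\beta\in\mathbb R}|\phi''-\beta|_{12}$. This vanishes only when $f$ is Gaussian.

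**Theorem 1.** *Assume (H1) and (H2). For $N\ge N_0$, with probability at least $1-\exp(-cN^{1/6})$, the following hold for all $0\le t\le t_*=\min(cN^{2/3}/\varepsilon,\,N^2)$ and all functions $\psi(p)$ with $|\psi''|_{12}<\infty$:*

$$|M(t)|\le CN^{-5/12},\qquad \int_0^t|M|^2ds\le C\,\frac{t+N^{1/4}}N,\tag{3}$$

$$|\langle\psi\rangle_t-\langle\psi\rangle_0|\le C|\psi''|_{12}\,\big(N^{-5/6}+tN^{-3/2}\big).\tag{4}$$

*The positive constants $c$, $C$, $N_0$ depend only on upper bounds for the quantities in (H1) and for $\|R\|_{L^1}$.*

For a fixed non-Gaussian $f$, the velocity distribution thus moves by $O(N^{-5/6})$ during a time $cN^{2/3}$. This is less than the initial sampling noise $N^{-1/2}$.

The theorem applies at the energy studied in [4]. If $f$ is even and $f'<0$ for $p>0$, then (H2) is equivalent to $1+\frac12\int f'(p)p^{-1}dp>0$ [5,12]. Consider the smoothed water bag $f\propto[1+e^{\beta(p^2-p_0^2)}]^{-1}$, with $p_0$ fixed by $\int p^2f=0.38$, so that $U\to0.69$. It satisfies (H1). As $\beta\to\infty$ we have $p_0^2\to1.14$, and the stability expression tends to $1-1/(2p_0^2)>0$. For any large fixed $\beta$, the system therefore keeps $M\to0$, kinetic temperature $0.38$ and non-Gaussian velocities up to time $cN^{2/3}$. The power laws $f\propto[1+(q-1)\beta p^2]^{1/(1-q)}$, with $1<q<5/3$ and small $\beta$, also satisfy both assumptions.

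Because the constants are uniform, $f$ may depend on $N$. Fix $0<\beta<2$. Let $\psi\neq0$ be a real Schwartz function orthogonal to $1$, $p$ and $p^2$ with respect to the Maxwellian of variance $1/\beta$, and let $m_\psi$ be the Maxwellian average of $\psi^2$.

**Corollary.** *Let $f\propto\exp[-\beta p^2/2-\alpha\psi(p)]$, with $\alpha\ge N^{-5/12}$ and $\alpha\to0$. There is $c'>0$ such that, with probability tending to one,*

$$\langle\psi\rangle_t\le-m_\psi\alpha/2\qquad\text{for all }0\le t\le c'N^{2/3}/\alpha,$$

*while the Maxwellian with the system's mean and variance gives $\psi$ an average $o(\alpha)$. For $\alpha=N^{-5/12}$ the deviation from a Gaussian thus survives up to time $c'N^{13/12}$.*

*Proof.* At $\alpha=0$ we have $\int_0^\infty|Q|=\beta/2<1$. This inequality persists for small $\alpha$, which gives (H2) and a uniform bound on $\|R\|_{L^1}$. Also (H1) holds uniformly, and $\varepsilon\le C\alpha$.

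Sampling errors are of order $N^{-1/2}=o(\alpha)$. Hence $\langle\psi\rangle_0=-m_\psi\alpha+o(\alpha)$ and, by orthogonality, $\langle p\rangle_0$ and $\langle p^2\rangle_0-1/\beta$ are $o(\alpha)$. The last two remain so, by (3) and conservation of momentum and energy. Since $\alpha^2\ge N^{-5/6}$, the right side of (4) is at most $o(\alpha)+Cc'\alpha$. It suffices to take $c'$ small. ∎

We now prove Theorem 1. The plan is to control the motion on a window of length $N^{1/4}$ through the Volterra equation of Landau damping [14], to construct an almost conserved correction of $\langle\phi\rangle$, and then to restart the estimate about $N^{5/12}/\varepsilon$ times. Restarting by means of an invariant measure is Bourgain's idea, and modified energies for non-invariant measures were used by Tzvetkov, both for wave equations [15]. Related tools are adiabatic invariants of chains at equilibrium [16] and the likelihood ratio with respect to a product law, studied in [17] for times of order one.

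Throughout, $N$ is large and $C$ may change from line to line. For a small constant $\gamma$ to be fixed below, set

$$\tau=\gamma N^{1/4},\qquad\omega=\tau^{1/3}N^{-1/2},\qquad h=N\omega^2=\tau^{2/3}.$$

The fluctuations in $\mu$-space are

$$\delta_t(n,\xi)=\langle e^{i(n\theta+\xi p)}\rangle_t-1_{n=0}\,\chi(\xi),\qquad n\in\mathbb Z,\ \xi\in\mathbb R.$$

Thus $|\delta_t|\le2$ and $M(t)=\delta_t(1,0)$. We call a configuration *good* if, taken as an initial condition, it satisfies

$$|\delta_0(n,\xi)|\le A\omega,\qquad\int_\xi^{\xi+2\tau}|\delta_0(n,x)|^3dx\le(A\omega)^3\tag{5}$$

for all $|n|\le N$ and $|\xi|\le N^2$.

**Lemma 1.** *For a constant $A$ independent of $\gamma$, the initial configuration is good with probability at least $1-e^{-3h}$.*

*Proof.* Hoeffding's inequality gives

$$\Pr\big[|\delta_0(n,\xi)|>x\big]\le4e^{-Nx^2/4}.\tag{6}$$

We use it with $x=4\omega$ on the grid $\xi\in\mathbb Z/N$. Between grid points, $\delta_0$ changes by at most $\langle\min(2,|p|/N)\rangle_0+C/N$. By Hoeffding's inequality again, this is at most $C\omega$ outside probability $e^{-4h}$.

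For the integral we use Talagrand's inequality in the following form [18]. Let $z_1,\dots,z_N$ be independent and identically distributed. Let $Z=\sup_\zeta|\sum_j\zeta(z_j)|$, over a countable family of centered real functions bounded by $D$ and with variances at most $\Sigma^2$. Then, with a universal $C$,

$$\Pr\big[Z>2\,\mathbb EZ+C(\Sigma\sqrt{Nx}+Dx)\big]\le e^{-x}.$$

Take $Z=N\|\delta_0(n,\cdot)\|_{L^3(I)}$, where $I$ is an interval of length $2\tau$. By duality, the functions $\zeta$ are the centered versions of $\mathrm{Re}\int_Ig(\xi)e^{i(n\theta+\xi p)}d\xi$, with $g$ in a countable dense subset of the unit ball of $L^{3/2}(I)$.

Hölder's inequality gives $D\le C\tau^{1/3}$. The Hölder and Hausdorff-Young inequalities give $\Sigma^2\le C\|f\|_{L^3}$. By (6), $\mathbb EZ\le(\mathbb EZ^3)^{1/3}\le CN\omega$. Choosing $x=4h$, we find $Z\le CN\omega$ outside probability $e^{-4h}$.

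Only polynomially many values of $n$, grid points and intervals are needed. Since $h$ is a power of $N$, a union bound concludes. ∎

For functions of time on $[0,\tau]$, let $\|\cdot\|$ be the larger of the $L^3$ and $L^\infty$ norms.

**Lemma 2.** *If $\gamma$ is small enough, every good initial configuration satisfies, for all real $a$,*

$$\|\delta_t(k,a)\|\le C\omega w_a^2\quad(k=\pm1,\pm2),\qquad\sup_{t\le\tau}|\delta_t(0,a)|\le C\omega w_a^2.\tag{7}$$

*Proof.* Let $\eta\le e^{-3}$ be a small constant. Let $\tau'\le\tau$ be the largest time such that $\tau\int_0^{\tau'}|M|\le\eta$. We work on $[0,\tau']$ and regard $M$ as a given field.

A test spin located at $(\theta+ps,p)$ at time $s$ is at $(\theta+pt+y_{s,t},\,p+\partial_ty_{s,t})$ at time $t\ge s$, where

$$y_{s,t}(\theta,p)=\int_s^t(t-r)\,\mathrm{Im}\big[M(r)e^{-i(\theta+pr+y_{s,r})}\big]dr.\tag{8}$$

For a finite positive measure $\lambda$ on $\mathbb Z\times\mathbb R$, write $g\prec\lambda$ if $g=\int e^{i(n\theta+\xi p)}\,\hat g(dn,d\xi)$ with $|\hat g|\le\lambda$. Products are majorized by convolutions. The relation passes to pointwise limits, by weak-* compactness of the unit ball of $L^\infty(\lambda)$. The weighted mass $[\lambda]=\int e^{|n|+|\xi|/\tau}d\lambda$ is submultiplicative under convolution.

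Let $\nu$ put mass $\frac\tau2|M(r)|dr$ at each of the points $\pm(1,r)$, for $0\le r\le\tau'$. Then $[\nu]\le e^2\eta$. Define $\lambda_0=0$ and $\lambda_{m+1}=\nu*\exp_*\lambda_m$, where $\exp_*$ is the convolution exponential. By induction these measures increase and satisfy $[\lambda_m]\le e^3\eta\le1$. Also by induction, $\lambda_m$ majorizes the $m$th Picard iterate of (8), and $\tau$ times its $t$-derivative.

The limit $\lambda$ therefore majorizes $y_{s,t}$ and $\tau\partial_ty_{s,t}$ for all $s$ and $t$ at once. For $|k|\le2$ and $|a|\le\tau$ it follows that

$$e^{i(ky_{s,t}+a\partial_ty_{s,t})}-1\prec\Lambda:=\sum_{m\ge1}\frac{(3\lambda)^{*m}}{m!},\qquad[\Lambda]\le C\eta.\tag{9}$$

Let $\Lambda_0$ be $\Lambda$ plus a unit mass at the origin, and put

$$g_{s,t}=e^{i(k\theta+(a+kt)p)}\,e^{i(ky_{s,t}+a\partial_ty_{s,t})}.$$

The actual spins move as test spins. Hence $\delta_t(k,a)=S(t)+P(t)$, where

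$$S=\langle g_{0,t}\rangle_0-\int g_{0,t}\,f\,\frac{d\theta\,dp}{2\pi},\qquad P=\int g_{0,t}\,f\,\frac{d\theta\,dp}{2\pi}-1_{k=0}\,\chi(a).$$

The term $S$ is transported sampling noise. By (9),

$$|S(t)|\le\int|\delta_0(k+n,a+kt+\xi)|\,\Lambda_0(dn,d\xi).$$

The region $|n|+|\xi|/\tau>N/2$ has mass at most $Ce^{-N/2}$, and elsewhere (5) applies. Thus $\sup|S|\le C\omega$. For $k\neq0$, Minkowski's inequality also gives $\|S\|\le C\omega$.

The term $P$ is the response of the background. Let $W(s,\theta,p)$ be the value of $e^{i(k\theta+ap)}$ at time $t$ for the test spin that is at $(\theta,p)$ at time $s$. It obeys $\partial_sW+p\,\partial_\theta W+\mathrm{Im}(Me^{-i\theta})\,\partial_pW=0$. Integrating against $f$ and shifting $\theta$ by $ps$, we get

$$P(t)=-\int_0^tds\int\mathrm{Im}\big[M(s)e^{-i(\theta+ps)}\big]\,f'(p)\,g_{s,t}\,\frac{d\theta\,dp}{2\pi}.$$

Since $\int f'e^{ixp}dp=-2iQ(x)$, Eq. (9) gives

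$$|P(t)|\le\sum_\pm\int\Lambda_0(dn,d\xi)\int_0^{\tau'}|M(s)|\,|Q(a+kt+\xi\pm s)|\,ds.\tag{10}$$

By Young's inequality, $\sup|P|\le C\|M\|$, and $\|P\|\le C\|M\|$ when $k\ne0$.

For $(k,a)=(1,0)$, the free part $e^{i(\theta+pt)}$ of $g_{s,t}$ contributes exactly $\int_0^tQ(t-s)M(s)ds$ to $P$. The remainder $E$ obeys (10) with $\Lambda$ in place of $\Lambda_0$. Therefore

$$M=S+Q*M+E,\qquad\|E\|\le C\eta\|M\|.$$

Solving by means of (2), we find $\|M\|\le(1+\|R\|_{L^1})(C\omega+C\eta\|M\|)$. We fix $\eta$ so small that this yields $\|M\|\le C_1\omega$. Neither $\eta$ nor $C_1$ depends on $\gamma$.

Hölder's inequality now gives $\tau\int_0^{\tau'}|M|\le C_1\tau^{5/3}\omega=C_1\gamma^2$. We fix $\gamma$ with $C_1\gamma^2<\eta$, which forces $\tau'=\tau$. This proves (7) for $|a|\le\tau$. For $|a|>\tau$ the trivial bound $2\tau^{1/3}=2\omega\tau^2/\gamma^2$ suffices. ∎

The next step turns the vanishing of the collision term [6] into an exact identity at finite $N$. Let $J(v)=N^{-1}\sum_jv(p_j)\dot p_j$, so that $\frac d{dt}\langle\psi\rangle_t=J(\psi')$.

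**Lemma 3.** *To each $v$ with $|v'|_{12}<\infty$ one can associate linearly a function $B[v]$ of the configuration with the following properties. For every good initial configuration and every $t\le\tau$,*

$$\|B[v]\|_{L^\infty(0,\tau)}+\|B[v]\|_{L^{3/2}(0,\tau)}\le C\omega^2|v'|_{12},\tag{11}$$

$$\Big|\int_0^tJ(v)\,ds-B[v](t)+B[v](0)\Big|\le C\omega^3\inf_\beta|v'-\beta|_{12}.\tag{12}$$

*Proof.* Write $e_a(p)=e^{iap}$. For a bounded continuous kernel $L$ with $L(0)=0$, define

$$\mathcal A_Lv=-i\int_0^1ds\int\widehat{v'}(da)\,L(sa)\,e_{(1-s)a}.$$

In particular $\mathcal A_Le_a=\int_0^aL(r)e_{a-r}dr$. Fubini's theorem and (2) give $\mathcal A_Q\mathcal A_R=\mathcal A_{R-Q}$. Hence $u=v+\mathcal A_Rv$ satisfies

$$u-\mathcal A_Qu=v,\qquad|u'|_r\le C|v'|_{r+1}.\tag{13}$$

Let $G(p,p')=[u(p)-u(p')]/[2(p-p')]$, extended continuously to $p=p'$. With $b=sa$ and $b'=(1-s)a$, set

$$B[v]=\frac1{N^2}\sum_{j,l}G(p_j,p_l)\cos(\theta_j-\theta_l)=\frac12\int_0^1ds\int\widehat{u'}(da)\,\delta_t(1,b)\,\delta_t(-1,b').\tag{14}$$

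The second form, with (7) and Hölder's inequality, bounds the left side of (11) by $C\omega^2|u'|_4$. This proves (11).

We now differentiate the first form. The derivative of the cosine contributes $J(u)$. The derivative of $G$ contributes $2N^{-2}\sum_{j,l}\partial_1G(p_j,p_l)\,\dot p_j\cos(\theta_j-\theta_l)$. In this sum we insert

$$2\dot p_j\cos(\theta_j-\theta_l)=\dot p_l+\mathrm{Im}\big[Me^{i\theta_l-2i\theta_j}\big]$$

and $\partial_1G(p,p')=\int e^{i(bp+b'p')}d\sigma$, where $d\sigma=\frac i2\,b\,ds\,\widehat{u'}(da)$.

The term with $\dot p_l$ becomes $\int[\chi(b)+\delta_t(0,b)]\,J(e_{b'})\,d\sigma$, and its part containing $\chi$ equals $-J(\mathcal A_Qu)$. Using (13), we obtain

$$\frac d{dt}B[v]=J(v)+X+Y,\tag{15}$$

$$X=\int\delta_t(0,b)\,J(e_{b'})\,d\sigma,$$

$$Y=\frac1{2i}\int\big[M\,\delta_t(-2,b)\,\delta_t(1,b')-\bar M\,\delta_t(2,b)\,\delta_t(-1,b')\big]d\sigma.$$

By (7), $\int_0^\tau|Y|\le C\omega^3|u'|_5$.

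The term $X$ needs two passes, because $\delta_t(0,b)$ has no comparable $L^3$ bound. We have $2iJ(e_b)=M\delta_t(-1,b)-\bar M\delta_t(1,b)$ and $\tau^{1/3}\omega\le1$. Hence

$$\int_0^\tau|J(e_b)|\,dt\le C\tau^{1/3}\omega^2w_b^2\le C\omega w_b^2.\tag{16}$$

This gives $\int_0^\tau|X|\le C\omega^2|u'|_5$. Then (15) yields the rough bound $|\int_0^tJ(v)|\le C\omega^2|v'|_6$.

We apply the rough bound to $v=e_b$. Since $\frac d{dt}\delta_t(0,b)=ibJ(e_b)$, we get

$$\Big|\int_0^tJ(e_b)\,dr\Big|\le C\omega^2w_b^7,\qquad|\delta_t(0,b)-\delta_0(0,b)|\le C\omega^2w_b^8.\tag{17}$$

Now split $\delta_r(0,b)$ into its initial value and its increment. By (7), (16) and (17),

$$\Big|\int_0^t\delta_r(0,b)\,J(e_{b'})\,dr\Big|\le C\omega^3\big(w_b^2w_{b'}^7+w_b^8w_{b'}^2\big)\le C\omega^3w_a^{10}.$$

Therefore $|\int_0^t(X+Y)|\le C\omega^3|u'|_{11}\le C\omega^3|v'|_{12}$.

For $v=\beta p$ we have $u=v$ and $\sigma=0$, so $X=Y=0$; this case is conservation of energy. Subtracting it from $v$ gives (12). ∎

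*Proof of Theorem 1.* Write $B=B[\phi']$ and $\Theta=\langle\phi\rangle-B$. By (12), $\Theta$ changes by at most $C\varepsilon\omega^3$ during a window of length $\tau$ that starts from a good configuration.

Call a time $t$ *exceptional* if the configuration at $t$ is not good although $\langle\phi\rangle_t-\langle\phi\rangle_0\le\omega^2$. The initial probability density is $(2\pi)^{-N}e^{-N\langle\phi\rangle_0}$. If $t$ is exceptional, this is at most $e^h(2\pi)^{-N}e^{-N\langle\phi\rangle_t}$. We change variables to the configuration at time $t$, which preserves volume. By Lemma 1, each fixed $t$ is then exceptional with probability at most $e^he^{-3h}$. By the Fubini and Markov theorems, the exceptional times in $[0,2N^2]$ have total length at most one, outside probability $2N^2e^{-2h}$.

Equation (6) implies $\mathbb E\exp(N|\delta_0(n,\xi)|^2/8)\le5$. By (14) and Jensen's inequality, $\mathbb E\exp(c_1N|B(0)|)\le5$ for some $c_1>0$. Thus $|B(0)|\le\omega^2/4$ outside probability $5e^{-c_1h/4}$.

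From now on we assume these two properties, and that the initial configuration is good. The excluded probability is at most $\exp(-cN^{1/6})$.

We construct times $0=t_0<t_1<\dots$, with gaps between $\tau/2$ and $\tau$, at which the configuration is good. Suppose $t_j\le t_*$ has been reached. Since $\omega/\tau=\gamma^{-2/3}N^{-2/3}$, for all $t\le t_j+\tau$ we have

$$|\Theta(t)-\Theta(0)|\le C\varepsilon\omega^3(1+2t_*/\tau)\le\omega^2/2,$$

provided the constant $c$ in $t_*$ is small.

By the $L^{3/2}$ bound in (11), the times in $[t_j,t_j+\tau]$ at which $|B|>\omega^2/4$ have total length at most a constant. Since $\tau\to\infty$, there is a non-exceptional $t_{j+1}\in[t_j+\tau/2,\,t_j+\tau]$ with $|B(t_{j+1})|\le\omega^2/4$. At this time

$$\langle\phi\rangle_{t_{j+1}}-\langle\phi\rangle_0\le\frac{\omega^2}2+\frac{\omega^2}4+\frac{\omega^2}4=\omega^2.$$

Because $t_{j+1}$ is not exceptional, the configuration there is good, and the induction continues.

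Every interval $[0,t]$ with $t\le t_*$ is thus covered by at most $1+2t/\tau$ windows with good starting points. On each of them, Lemma 2 gives $|M|\le C\omega$ and $\int|M|^2\le C\tau^{1/3}\omega^2=C\tau/N$. This proves (3).

Finally we sum (12), with $v=\psi'$, over the consecutive pieces of $[0,t]$ cut out by the $t_j$. The terms $B[\psi']$ telescope, and (11) bounds the two that remain. Hence

$$|\langle\psi\rangle_t-\langle\psi\rangle_0|\le C|\psi''|_{12}\,(\omega^2+t\,\omega^3/\tau).$$

Since $\omega^2\le CN^{-5/6}$ and $\omega^3/\tau=N^{-3/2}$, this is (4). ∎

We turn to magnetized initial conditions, which first undergo violent relaxation. The state they reach is not known analytically, so no stability condition can be checked. However, Vlasov dynamics cannot increase the maximal density in $\mu$-space, a constraint that underlies Lynden-Bell's theory [2]. We show that the $N$-body dynamics respects this constraint far beyond the time $\log N$. The proof counts the possible histories of $M$, in the spirit of description-length arguments in statistics [19].

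**Theorem 2.** *Draw the spins independently from any compactly supported density $f_0(\theta,p)\le\rho$. Let $g$ be Lipschitz and compactly supported, with $0\le g\le1$, and let $\kappa>0$. There is $c>0$ such that, for large $N$ and with probability at least $1-e^{-\kappa^2N}$,*

$$\langle g(\theta-\vartheta,p)\rangle_t\le\rho\int g\,d\theta\,dp+2\kappa\qquad\text{for all }\vartheta\text{ and all }0\le t\le cN^{1/4}.\tag{18}$$

*Proof.* Let $\ell=cN^{1/4}$. Forces are at most one, so $|p_j|\le2\ell$ on $[0,\ell]$.

Around any $s\in[0,\ell]$, Picard iteration continues the solution to the complex disc $|t-s|\le1/(4\ell)$, with $|\theta_j(t)-\theta_j(s)|\le1$. Indeed, under this bound the forces are at most $\cosh2$, so the displacement is at most $\frac12+\cosh2/(32\ell^2)<1$. Thus $M$ is holomorphic and bounded by $e$ on the disc.

Expand $M$ in the variable $4\ell(t-s)$. Its Taylor coefficients are bounded by $e$. The first $\lceil3\ell\rceil$ of them, rounded to precision $e^{-2\ell}$, determine $M$ within $Ce^{-2\ell}$ on the disc of half the radius. The interval $[0,\ell]$ is covered by $C\ell^2$ such discs. Hence the histories $M(\cdot)$ generated by all possible initial conditions fall into at most $\exp(C\ell^4)$ classes, each of diameter at most $Ce^{-2\ell}$.

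Choose one representative $m$ in each class, independently of the sample. If $M$ belongs to the class of $m$, Gronwall's inequality shows that each spin stays within $Ce^{-\ell}$ of the test spin driven by $m$ from the same initial point.

For fixed $m$ these test spins are independent. Their flow preserves area, so their density is at most $\rho$ at all times. For fixed $m$, $t$ and $\vartheta$, Hoeffding's inequality shows that their average of $g(\theta-\vartheta,p)$ exceeds $\rho\int g+\kappa$ with probability at most $e^{-2\kappa^2N}$.

We take a union bound over $m$, and over grids of spacing $\ell^{-2}$ in $t$ and $\vartheta$. The failure probability is at most $\exp(Cc^4N-2\kappa^2N)$, which is below $e^{-\kappa^2N}$ for small $c$. Passing to the true spins and to arbitrary $t$ and $\vartheta$ costs $O(1/\ell)<\kappa$. ∎

Consider now the water bag $|\theta|\le\Delta$, $|p|\le p_0$, whose magnetization is $M_0=\sin\Delta/\Delta$. At $U=0.69$ we have $p_0^2=1.14+3M_0^2$, so

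$$\rho=\tfrac14\big(1.14\,\Delta^2+3\sin^2\Delta\big)^{-1/2}<0.151\qquad\text{for }0.9\le\Delta\le\pi.$$

This range includes every $M_0\le0.87$. The BG density at the same energy has maximum

$$\frac{e^{|M|/T}}{(2\pi)^{3/2}\,T^{1/2}\,I_0(|M|/T)}>0.157,$$

where $I_0$ is the modified Bessel function. Take $g$ concentrated near this maximum and $\kappa$ small. Then (18) keeps the system at a fixed distance from the BG state, whatever the direction of its magnetization, for all $t\le cN^{1/4}$.

Long-lived non-Gaussian states are thus a provable consequence of the Hamiltonian (1), with no truncation of correlations and no added noise. Two mechanisms sustain them. For stable homogeneous states, Landau damping keeps the mean field small, and the two-body contribution to relaxation is a total time derivative. For general states, a single field acts on all the spins, and it has too few possible histories to compress them in $\mu$-space. Neither mechanism favors a particular shape of the velocity distribution, in agreement with [5]. Our results are lower bounds. They do not reach the predicted $N^2$ [7], they exceed $N$ only when the non-Gaussian part shrinks with $N$, and they do not cover the singular initial condition $M_0=1$ used in [4]. These questions remain open, as does a proof that the finite system eventually relaxes.

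---

[1] A. Campa, T. Dauxois and S. Ruffo, Phys. Rep. **480**, 57 (2009).

[2] D. Lynden-Bell, Mon. Not. R. Astron. Soc. **136**, 101 (1967).

[3] M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).

[4] V. Latora, A. Rapisarda and C. Tsallis, Phys. Rev. E **64**, 056134 (2001); cond-mat/0103540.

[5] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, Physica A **337**, 36 (2004); J. Barré *et al.*, Physica A **365**, 177 (2006).

[6] F. Bouchet and T. Dauxois, Phys. Rev. E **72**, 045103(R) (2005).

[7] J.-B. Fouvry, B. Bar-Or and P.-H. Chavanis, arXiv:1907.07213; J.-B. Fouvry, P.-H. Chavanis and C. Pichon, arXiv:2007.14685. See also the earlier work arXiv:1305.4417.

[8] W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977); R. L. Dobrushin, Funct. Anal. Appl. **13**, 115 (1979).

[9] D. Han-Kwan and T. T. Nguyen, arXiv:1601.03266.

[10] E. Caglioti and F. Rousset, Arch. Ration. Mech. Anal. **190**, 517 (2008). For power-law times for further stable states, see J. Stat. Phys. **129**, 241 (2007).

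[11] M. Duerinckx and L. Saint-Raymond, arXiv:1911.10151.

[12] O. Penrose, Phys. Fluids **3**, 258 (1960).

[13] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2.

[14] C. Mouhot and C. Villani, Acta Math. **207**, 29 (2011); E. Faou and F. Rousset, Arch. Ration. Mech. Anal. **219**, 887 (2016).

[15] J. Bourgain, Commun. Math. Phys. **166**, 1 (1994); N. Tzvetkov, Forum Math. Sigma **3**, e28 (2015).

[16] A. Giorgilli, S. Paleari and T. Penati, arXiv:1310.2105.

[17] M. Duerinckx and P.-E. Jabin, arXiv:2612.40996.

[18] P. Massart, Ann. Probab. **28**, 863 (2000).

[19] C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth, arXiv:1506.02629.
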